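\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newtcolorbox{algobox}[1]{breakable,title={#1},fonttitle=\bfseries}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{external}{External result}
\newcommand{\Kill}{\operatorname{Kill}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\rpw}{\operatorname{rpw}}
\newcommand{\cell}{\mathcal M}
\newcommand{\Pclass}{\mathsf P}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\yes}{\mathsf{true}}
\newcommand{\no}{\mathsf{false}}

\title{A Dichotomy for Exclusion Zones in Instant-Runoff Voting:\\ Apex-Minor-Free Versus Apex Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

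\begin{document}
\maketitle

\begin{abstract}
We consider instant-runoff voting (IRV) with one voter at each vertex of a connected graph, preferences given by distance, and ties settled by a fixed vertex order. An \emph{exclusion zone} is a vertex set that contains the winner whenever it contains a participant. Birmpas et al.\ showed that candidate loss, zone verification and minimum-zone computation take $O(n^{76})$, $O(n^{77})$ and $O(n^{78})$ time on planar graphs, and are hard on apex graphs. They asked which larger classes are tractable and whether the exponents can be reduced.

We prove that all three problems are polynomial-time solvable on every class that excludes a fixed apex graph as a minor. This completes the classification of minor-closed classes: unless $\Pclass=\NP$, such a class is tractable exactly when it omits some apex graph. The same method decides candidate loss in $O(n^{10})$ time on planar graphs and in $O(n^7)$ time on outerplanar graphs. Listing all zones costs one further factor of $n$.

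On graphs of Euler genus $g$ the running time is $n^{O(g)}$. Under the Exponential Time Hypothesis, this exponent is optimal up to a factor of $O(\log g)$.
\end{abstract}

\noindent{\bf Use of AI tools.} This manuscript, including its proofs, was produced by an AI system. The proofs have not been machine-checked.

\section{Introduction}

\subsection{Framework and Computational Questions}

In an IRV election on a graph, some vertices stand as candidates and every vertex votes for its nearest remaining candidate. The candidate with the fewest votes drops out, and the count is repeated until one is left. We work throughout in the whole-vote, deterministic-tie model of Birmpas, Chionas, Drousiotis, Habibi, Mavronicolas and Spirakis~\cite{Source}, which Section~\ref{sec:model} recalls.

An exclusion zone is a set $S$ such that the winner lies in $S$ whenever some member of $S$ stands. One may ask whether a given set is a zone, or ask for the smallest zone. Both tasks reduce to \emph{candidate loss}, written $\Kill$: can a given target be defeated by some subset of a given set of allowed opponents?

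Birmpas et al.\ solve these three problems in polynomial time on planar graphs. They prove them hard on \emph{apex graphs}, which are the graphs that become planar after deleting at most one vertex. Many classes contain all planar graphs without containing all apex graphs; toroidal graphs and $K_5$-minor-free graphs are examples. Their paper leaves open the complexity on bounded-genus graphs and on other minor-closed classes, and asks for smaller planar and outerplanar exponents~\cite[Section~7]{Source}. We answer these questions.

\subsection{Contributions and Techniques}

Our main result, Theorem~\ref{thm:dichotomy}, classifies every minor-closed class. If the class omits some apex graph, all three problems are solvable in polynomial time. Otherwise the hardness theorem of~\cite{Source} applies. Theorems~\ref{thm:outer}--\ref{thm:rpw} give the explicit bounds in Table~\ref{tab:bounds}. Theorem~\ref{thm:eth} shows that, under the Exponential Time Hypothesis (ETH), the exponent must grow almost linearly with the genus and with the treewidth.

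\begin{table}[htbp]
\centering\small
\caption{Running times, with $n=|V(G)|$ and fixed $w$, $g$ and $H$. ``Minimum/list'' means finding the minimum zone or all zones. The last column also bounds verification.}
\label{tab:bounds}
\begin{tabular}{@{}lcccc@{}}
\toprule
& \multicolumn{2}{c}{Birmpas et al.~\cite{Source}} & \multicolumn{2}{c}{This paper}\\
Graph class & $\Kill$ & Minimum/list & $\Kill$ & Minimum/list\\
\midrule
Outerplanar & $O(n^{32})$ & $O(n^{34})$ & $O(n^{7})$ & $O(n^{8})$\\
Planar & $O(n^{76})$ & $O(n^{78})$ & $O(n^{10})$ & $O(n^{11})$\\
Treewidth $w$ & --- & --- & $O(n^{8w+11})$ & $O(n^{8w+12})$\\
Euler genus $g$ & open & open & $O(n^{16g+27})$ & $O(n^{16g+28})$\\
$H$-minor-free, $H$ apex & open & open & polynomial & polynomial\\
\bottomrule
\end{tabular}
\end{table}

We start from an observation in~\cite{Source}: when a minimal set of opponents eliminates the target at once, the voter cell of each opponent touches the cell of the target. We use it to join the cells into one spanning tree rooted at the target. The tree is unknown to the algorithm. However, each path to its root visits at most two cells, and the path and all votes on it are determined by three vertices. Only $n^3$ such paths are possible.

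In an apex-minor-free graph, \emph{every} rooted spanning tree admits a tree decomposition whose bags consist of a bounded number of root paths. The bags for the unknown tree therefore belong to a family of polynomial size. A dynamic program over this family labels each voter with a candidate. Its soundness needs no topology, because a labelling comes from an election exactly when it passes a test on each edge.

\subsection{Related Work}

Exclusion zones are due to Tomlinson et al.~\cite{Moderation,Zones}, whose graph model splits tied votes and is not covered by our results. The closest work is that of Birmpas et al.~\cite{Source}. From it we take the reductions in External result~\ref{ext:basic}, Lemmas~\ref{lem:persist} and~\ref{lem:gates}, and the hard side of the dichotomy. We also adapt its score thresholds, its practice of keeping counts only for boundary candidates, and its use of leaf bundles in reductions.

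Enumerating separators of an unknown Voronoi diagram is an idea of Marx and Pilipczuk~\cite{MP}. Bonnet et al.~\cite{Inverse} study the related task of recovering sites from prescribed cells. Dynamic programming over a family of possible bags goes back to Arnborg et al.~\cite{ACP} and Bouchitt\'e and Todinca~\cite{BT}.

Separators made of root paths appear in Lipton and Tarjan~\cite{LT}. Eppstein~\cite{Eppstein} and Dujmovi\'c et al.~\cite{DMW} build tree decompositions from them on surfaces. The latter authors use the structure theorem of Dvo\v r\'ak and Thomas~\cite{DT} to bound the layered treewidth of apex-minor-free graphs. Related path separators are given by Abraham and Gavoille~\cite{AG} and Le~\cite[Lemma~13]{Le}. Section~\ref{sec:rpw} follows the approach of~\cite{DMW}. We give full proofs there because our tree is prescribed and need not be a shortest-path tree.

\section{Voting Model and Structural Foundations}\label{sec:model}

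Let $G=(V,E)$ be a simple, connected, unweighted graph with a bijection $\id:V\to\{0,\ldots,n-1\}$. We assume $n\ge4$, since smaller inputs can be solved directly. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$.

\begin{definition}[Elections]
Put $\kappa_v(c)=(d_G(v,c),\id(c))$, and compare keys lexicographically. Voter $v$ \emph{prefers} $c$ to $c'$, written $c\succ_v c'$, if $\kappa_v(c)<\kappa_v(c')$. For a nonempty set $K\subseteq V$ of candidates, $\varphi_K(v)$ is the member of $K$ that $v$ most prefers. The \emph{cell} of $c\in K$ is $\cell_K(c)=\varphi_K^{-1}(c)$, and $\score_K(c)=|\cell_K(c)|$. A round of IRV deletes the candidate with the least \emph{elimination key} $(\score_K(c),-\id(c))$. The last remaining candidate wins.
\end{definition}

\begin{definition}[Candidate loss and zones]
For a target $u$ and a set $A\subseteq V\setminus\{u\}$, we write $\Kill(G,u,A)=\yes$ if $u$ loses the election on $\{u\}\cup F$ for some $F\subseteq A$. A nonempty $F\subseteq A$ is a \emph{first-round witness} if $u$ is deleted first in that election. Put $D=A\cup\{u\}$. A nonempty $S\subseteq V$ is an \emph{exclusion zone} if it contains the winner of every election whose candidate set meets $S$.
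\end{definition}

\begin{external}[{\cite[Lemmas~3 and 5--7]{Source}}]\label{ext:basic}
The following statements hold.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Kill(G,u,A)=\yes$ exactly when a first-round witness exists.
\item A nonempty $S$ is a zone exactly when $\Kill(G,u,V\setminus S)=\no$ for all $u\in S$.
\item Zones are nested. No arc leaves a zone in the tournament that has an arc $x\to y$ whenever $y$ wins the election on $\{x,y\}$.
\end{enumerate}
\end{external}

Part (ii) verifies a zone with at most $n$ calls to $\Kill$. For listing zones, the bound in~\cite{Source} is $n^2$ calls. A single sweep does better.

\begin{theorem}\label{thm:transfer}
All exclusion zones, and hence the minimum zone, can be found with at most $2n$ calls to $\Kill$ and $O(n^3)$ further operations.
\end{theorem}
\begin{proof}
Call a set \emph{closed} if no arc of the tournament leaves it. Two closed sets $S,S'$ are nested, since an arc between $S\setminus S'$ and $S'\setminus S$ would leave one of them. The nonempty closed sets thus form a chain $S_1\subsetneq\cdots\subsetneq S_r$ with $r\le n$. The tournament, its strong components and this chain are computable in $O(n^3)$ time.

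Process the chain in increasing order, starting with no vertex marked. At $S_j$, call $\Kill(G,u,V\setminus S_j)$ for each unmarked $u\in S_j$ in turn. If the answer is $\no$, mark $u$. If it is $\yes$, reject $S_j$ and move on. Output $S_j$ if all its vertices are marked.

A marked vertex would also receive the answer $\no$ later, because the allowed set only shrinks. By External result~\ref{ext:basic}, the output consists exactly of the zones. Every call marks a vertex or rejects a set.
\end{proof}

For the algorithms below, fix $u$ and $A$. For each $c\in D$ fix a shortest-path tree $T_c$ of $G$ rooted at $c$. Write $\pa_c(x)$ for the parent of $x\ne c$, and $T_c[x,y]$ for the path between $x$ and $y$ in this tree.

\begin{lemma}[{\cite[Section~5.1]{Source}}]\label{lem:persist}
If $x\ne c$ and $c\succ_x c'$, then $\pa_c(x)$ also prefers $c$ to $c'$. Hence each cell $\cell_K(c)$ induces a subtree of $T_c$ containing $c$.
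\end{lemma}
\begin{proof}
Moving from $x$ to $\pa_c(x)$ reduces the distance to $c$ by one and the distance to $c'$ by at most one. Thus the cell of $c$ is closed under $\pa_c$.
\end{proof}

\begin{definition}[Stability]
Let $\varphi$ assign labels in $D$ to some vertices. An edge $xy$ with both ends labelled is \emph{stable} if $\varphi(x)=\varphi(y)$, or if both $\varphi(x)\succ_x\varphi(y)$ and $\varphi(y)\succ_y\varphi(x)$.
\end{definition}

The next lemma is a version of the usual optimality conditions for shortest paths.

\begin{lemma}[Local test]\label{lem:local}
Let $\varphi:V\to D$ and $K=\varphi(V)$. Then $\varphi=\varphi_K$ if and only if every edge of $G$ is stable.
\end{lemma}
\begin{proof}
Necessity is immediate. Suppose that every edge is stable. If $\varphi(x)=c\ne x$, then $y=\pa_c(x)$ also has label $c$. Indeed, a different label $c'$ would give $c\succ_x c'$ and $c'\succ_y c$, contrary to Lemma~\ref{lem:persist}. Following parents shows that $\varphi(c)=c$ for every $c\in K$.

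Fix $c\in K$. We prove $\kappa_x(\varphi(x))\le\kappa_x(c)$ by induction on $d_G(x,c)$. The case $x=c$ was just shown. Otherwise let $y=\pa_c(x)$. Stability, the triangle inequality and induction give
\[
\kappa_x(\varphi(x))\le\kappa_x(\varphi(y))\le\kappa_y(\varphi(y))+(1,0)\le\kappa_y(c)+(1,0)=\kappa_x(c).\qedhere
\]
\end{proof}

For a \emph{threshold} $t\in\{1,\ldots,n-1\}$, the \emph{quota} of $q\in A$ is $m_t(q)=t$ if $\id(q)<\id(u)$, and $m_t(q)=t+1$ otherwise.

\begin{lemma}\label{lem:quota}
Let $F\subseteq A$ and $K=\{u\}\cup F$. Then $F$ is a first-round witness if and only if some threshold $t$ satisfies $\score_K(u)\le t$ and $\score_K(q)\ge m_t(q)$ for all $q\in F$. For a witness one can take $t=\score_K(u)$.
\end{lemma}
\begin{proof}
The inequality $\score_K(q)\ge m_t(q)$ says that the elimination key of $q$ exceeds $(t,-\id(u))$. If $\score_K(u)\le t<n$, then $F\ne\varnothing$ and the key of $u$ is at most $(t,-\id(u))$. This proves sufficiency. For a witness, $1\le\score_K(u)\le n-1$, so $t=\score_K(u)$ is a threshold with the required properties.
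\end{proof}

\begin{lemma}[{Gates; \cite[Section~5.1]{Source}}]\label{lem:gates}
Let $F$ be an inclusion-minimal first-round witness and $K=\{u\}\cup F$. Each $q\in F$ has a \emph{gate} $\gamma_q\in\cell_K(q)$ such that $\pa_u(\gamma_q)\in\cell_K(u)$.
\end{lemma}
\begin{proof}
Deleting $q$ changes only the votes in $\cell_K(q)$. At least one of them passes to $u$. This is clear when $F=\{q\}$. Otherwise, if none did, the score of $u$ would stay fixed and no surviving score would fall, so $F\setminus\{q\}$ would be a witness.

Let $v$ be a voter passing from $q$ to $u$. By Lemma~\ref{lem:persist}, the path $T_u[v,u]$ lies in $\cell_{K\setminus\{q\}}(u)\subseteq\cell_K(u)\cup\cell_K(q)$. Take its last vertex in $\cell_K(q)$.
\end{proof}

In a rooted tree, the \emph{root path} of a vertex is the path from it to the root.

\begin{definition}[Ray]
A \emph{ray} is a triple $(x,c,\gamma)\in V\times D\times V$ such that $\gamma=u$ exactly when $c=u$, and $T_c[x,\gamma]$ followed by $T_u[\gamma,u]$ is a path. We regard the ray as this path, with label $c$ on $T_c[x,\gamma]$ and label $u$ on its remaining vertices. We call $c$ its \emph{candidate} and $\gamma$ its \emph{gate}.
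\end{definition}

There are at most $n^3$ rays, and they depend only on the input.

\begin{lemma}[Witness tree]\label{lem:tree}
In the setting of Lemma~\ref{lem:gates}, put $\gamma_u=u$. There is a spanning tree $T$ of $G$, rooted at $u$, in which the root path of every vertex $x$, labelled by $\varphi_K$, is the ray $(x,c,\gamma_c)$ with $c=\varphi_K(x)$.
\end{lemma}
\begin{proof}
Take the subtree of $T_c$ on $\cell_K(c)$ for each $c\in K$. For each $q\in F$, add the edge from $\gamma_q$ to $\pa_u(\gamma_q)$. Each opponent's subtree is then attached by one edge to the subtree of $u$, so the result is a spanning tree. From $x\in\cell_K(c)$, the root path follows $T_c$ inside that cell to $\gamma_c$. It then follows $T_u$, and all its later vertices lie in $\cell_K(u)$.
\end{proof}

\section{A Dynamic Program over Labelled Pieces}\label{sec:dp}

All our algorithms use the recurrence of this section. They differ in the list of splits supplied to it.

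\subsection{Pieces, Splits and the Recurrence}

\begin{definition}[Piece]
A \emph{piece} is a pair $\pi=(C,\beta)$ with $\varnothing\ne C\subseteq V\setminus\{u\}$ and $\beta:N(C)\to D$. Its set of \emph{guards} is $\Gamma(\pi)=\beta(N(C))\setminus\{u\}$. The \emph{root piece} $\pi_0$ has $C=V\setminus\{u\}$ and $\beta(u)=u$.
\end{definition}

\begin{definition}[Split]\label{def:split}
A \emph{split} of $(C,\beta)$ consists of a partition $C=Y\cup C_1\cup\cdots\cup C_r$, where $r\ge0$ and $Y$ may be empty, and an extension $\psi:N(C)\cup Y\to D$ of $\beta$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item each $C_j$ is a nonempty proper subset of $C$, and no edge joins different sets $C_j$;
\item every edge with one end in $Y$ and the other in $N(C)\cup Y$ is stable under $\psi$.
\end{enumerate}
By (i), $N(C_j)\subseteq N(C)\cup Y$. The \emph{children} of the split are the pieces $\pi_j=(C_j,\psi|_{N(C_j)})$. We write $Q$ for the set of labels of $\psi$ other than $u$, and $a(c)$ for the number of vertices of $Y$ labelled $c$.
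\end{definition}

Fix a list $\mathcal L$ of splits and a threshold $t$. For a piece $\pi$ and a demand vector $s\in\{0,\ldots,n\}^{\Gamma(\pi)}$, define by induction on $|C|$
\begin{equation}\label{eq:rec}
\Phi_\pi(s)=\min\Bigl(a(u)+\sum_{j=1}^r\Phi_{\pi_j}(s_j)\Bigr).
\end{equation}
The minimum is over splits of $\pi$ in $\mathcal L$ and demand vectors $s_j$ for their children, extended by zeros to $Q$, for which the totals $\sigma(q)=a(q)+\sum_j s_j(q)$ satisfy
\begin{equation}\label{eq:con}
\sigma(q)\ge s(q)\quad(q\in\Gamma(\pi)),\qquad
\sigma(q)\ge m_t(q)\quad(q\in Q\setminus\Gamma(\pi)).
\end{equation}
An empty minimum is $\infty$. Each table $\Phi_\pi$ is nondecreasing in every coordinate. The root piece has no guards, so its table is a single number.

\begin{algobox}{I. CandidateLossFromSplits}
\textbf{Input:} $G$, $u$, $A$ and a list $\mathcal L$ of splits.\par
\textbf{Output:} Acceptance with a first-round witness, or rejection.
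\begin{enumerate}[leftmargin=5mm,nosep]
\item Identify equal pieces in $\mathcal L$ by radix sorting, and order the pieces by size.
\item For each $t=1,\ldots,n-1$, compute all tables by \eqref{eq:rec}. If $1+\Phi_{\pi_0}\le t$, accept, trace the minimizing choices, and output the labels other than $u$.
\item Reject if no threshold succeeds.
\end{enumerate}
\end{algobox}

\subsection{Soundness and Completeness}

\begin{lemma}[Soundness]\label{lem:sound}
For any list $\mathcal L$, if Algorithm~I accepts, then it outputs a first-round witness.
\end{lemma}
\begin{proof}
We claim that if $\Phi_\pi(s)<\infty$ for $\pi=(C,\beta)$, then $\beta$ extends to a labelling of $C\cup N(C)$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item every edge with an end in $C$ is stable;
\item on $C$, the label $u$ occurs at most $\Phi_\pi(s)$ times and each guard $q$ at least $s(q)$ times;
\item every label $q\notin\Gamma(\pi)\cup\{u\}$ that occurs on $C$ occurs there at least $m_t(q)$ times.
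\end{enumerate}
Take minimizing choices in \eqref{eq:rec}, and combine $\psi$ with the labellings of the children given by induction. An edge with an end in some $C_j$ is stable by induction. Every other edge with an end in $C$ is stable by Definition~\ref{def:split}(ii). This gives (a).

The bounds for $u$ add up to $\Phi_\pi(s)$, and each $q\in Q$ occurs at least $\sigma(q)$ times on $C$. Hence \eqref{eq:con} gives (b), and gives (c) for labels in $Q$. A label outside $Q\cup\{u\}$ can occur only in sets $C_j$, and it is a guard of no child. It satisfies (c) by induction. This proves the claim.

At $\pi_0$ we obtain a labelling of $V$ that is stable on every edge and labels $u$ by itself. By Lemma~\ref{lem:local}, it equals $\varphi_K$ for some $K$ with $u\in K\subseteq D$. The target has at most $1+\Phi_{\pi_0}\le t$ votes, and every opponent meets its quota. Lemma~\ref{lem:quota} applies.
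\end{proof}

A piece or split \emph{agrees with} $K$ if its labels are those given by $\varphi_K$. Recursively, a piece is \emph{$K$-derivable} if $\mathcal L$ contains a split of it that agrees with $K$ and has only $K$-derivable children.

\begin{lemma}[Completeness]\label{lem:complete}
Let $F$ be a first-round witness and $K=\{u\}\cup F$. If $\pi_0$ is $K$-derivable, then Algorithm~I accepts.
\end{lemma}
\begin{proof}
Put $t=\score_K(u)$. For a $K$-derivable piece $\pi=(C,\beta)$, let $s^\pi(q)=|\cell_K(q)\cap C|$ for $q\in\Gamma(\pi)$. We show by induction that $\Phi_\pi(s^\pi)\le|\cell_K(u)\cap C|$.

Use the split that derives $\pi$, with $s_j=s^{\pi_j}$, and let $q\in Q$. The cell of $q$ is connected and meets $N(C)\cup Y$. If $q\notin\Gamma(\pi_j)$, this cell misses $N(C_j)$, and so it misses $C_j$. Therefore $\sigma(q)=|\cell_K(q)\cap C|$. If $q\notin\Gamma(\pi)$, the cell meets $Y$ and misses $N(C)$, so it lies inside $C$. In that case $\sigma(q)=\score_K(q)\ge m_t(q)$.

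Thus \eqref{eq:con} holds, and the bound follows by adding the children's bounds to $a(u)$. At the root it gives $1+\Phi_{\pi_0}\le t$.
\end{proof}

\section{IRV on Outerplanar Graphs}\label{sec:outer}

\subsection{Counting and Evaluating Triangular Splits}

Let $G^+$ be a simple plane graph on $V$ containing $G$. Distances, stability and $N(\cdot)$ always refer to $G$. Labels in $D$ on the corners of a triangular face are \emph{coherent} if each corner prefers its own label to every different label on that face. The labels given by any $\varphi_K$ are coherent. The following fact is familiar from planar Voronoi diagrams~\cite{GKMSW}.

\begin{lemma}\label{lem:three}
Three given distinct candidates label at most two triangular faces coherently.
\end{lemma}
\begin{proof}
Such a face has one corner in each cell of the election on these three candidates. If there were three such faces, we could insert a vertex in each and join it to the corners. Contracting the three connected cells would give a $K_{3,3}$ minor of a plane graph.
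\end{proof}

Call a split of $\pi$ \emph{triangular} if it has at most two children and there are $p,q,c\in D$, not necessarily distinct, with
\[
\Gamma(\pi)\subseteq\{p,q\},\qquad\Gamma(\pi_1)\subseteq\{p,c\},\qquad\Gamma(\pi_2)\subseteq\{c,q\}.
\]
The condition for a missing child is omitted.

\begin{lemma}\label{lem:cost}
For one threshold, the contribution of a triangular split to the whole table $\Phi_\pi$ is computable in $O(n^3)$ time.
\end{lemma}
\begin{proof}
If the children's vectors have at most three coordinates in total, enumerate them. Otherwise $c$ is a guard of both children and $c\notin\{p,q\}$. Then $s_2(c)$ occurs in \eqref{eq:con} only through $a(c)+s_1(c)+s_2(c)\ge m_t(c)$. Since $\Phi_{\pi_2}$ is nondecreasing, we may set $s_2(c)=\max\{0,m_t(c)-a(c)-s_1(c)\}$ and enumerate the other three coordinates.

For each choice meeting the quotas, record its value at the vector $\sigma|_{\Gamma(\pi)}$, with coordinates capped at $n$. One sweep of suffix minima, in $O(n^2)$ time, then gives the value for every demand $s$.
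\end{proof}

\subsection{The Algorithm and Its Complexity}

\begin{theorem}[Outerplanar graphs]\label{thm:outer}
On connected outerplanar graphs, $\Kill$ is decidable in $O(n^7)$ time and $O(n^5)$ words of space. Verifying a zone and listing all zones each take $O(n^8)$ time.
\end{theorem}
\begin{proof}
Extend $G$ to a triangulated polygon $G^+$ and choose a side $uw$. Order the vertices from $u$ to $w$ along the rest of the polygon. For an edge $xy$ of $G^+$, let $C(xy)$ be the set of vertices strictly between $x$ and $y$. Then $N(C(xy))\subseteq\{x,y\}$. If $C(xy)\ne\varnothing$, there is a triangular face $xyz$ with
\[
C(xy)=\{z\}\cup C(xz)\cup C(zy),
\]
and no edge joins the last two sets.

For every coherent labelling of this face, list the resulting triangular split with $Y=\{z\}$, omitting empty children. Also list the at most $n$ splits of $\pi_0$ with $Y=\{w\}$ and $C_1=C(uw)$. By induction on $|C(xy)|$, every piece on a set $C(xy)$ that agrees with $K$ is $K$-derivable, whenever $u\in K\subseteq D$. So is $\pi_0$. Lemmas~\ref{lem:sound} and~\ref{lem:complete} give correctness.

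There are $O(n\cdot n^2)$ labelled faces with a repeated label. By Lemma~\ref{lem:three}, there are $O(n^3)$ coherent ones without. Hence there are $O(n^3)$ splits and pieces, and each table has $O(n^2)$ entries. Lemma~\ref{lem:cost} gives $O(n^6)$ time per threshold. The zone bounds follow from Theorem~\ref{thm:transfer}.
\end{proof}

\section{IRV on Planar Graphs}\label{sec:planar}

In the plane, the rays from the two ends of an edge play the role of a chord of the polygon. Extend $G$ to a simple plane triangulation $G^+$ on $V$, drawn so that the outer face $f_0$ is incident with $u$.

\subsection{The List of Splits}

\begin{definition}[Tripod]
A \emph{tripod} consists of a face of $G^+$, an ordering $x,y,z$ of its corners, and one ray from each corner, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item the union of the rays is a tree, and their labels agree on common vertices;
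\item rays with the same candidate have the same gate;
\item the labels of the corners are coherent.
\end{enumerate}
\end{definition}

Let $vw$ be an edge of the face of a tripod. If it belongs to the tripod's tree, put $C(vw)=\varnothing$. Otherwise it closes a cycle with that tree, and $C(vw)$ is the set of vertices strictly inside the cycle. All vertices of this cycle lie on the rays from $v$ and $w$, and they include $N(C(vw))$. Also $u\notin C(vw)$, because $u$ is on the outer face. A nonempty $C(vw)$ and the ray labels therefore define a piece $\pi(vw)$. It depends only on these two rays, and its guards are among their candidates.

A tripod on a face other than $f_0$ proposes to split $\pi(xy)$, if that piece exists, with children $\pi(xz)$ and $\pi(zy)$. A tripod on $f_0$ proposes to split $\pi_0$ with children $\pi(xy)$, $\pi(xz)$ and $\pi(zy)$. Empty children are omitted, and $Y$ consists of the vertices left over. We put the proposal in $\mathcal L$ if $Y$ lies on the rays and Definition~\ref{def:split} holds with the ray labels as $\psi$.

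\begin{lemma}\label{lem:planarcount}
The list $\mathcal L$ has $O(n^6)$ splits involving $O(n^5)$ pieces. It can be built in $O(n^7)$ time and space.
\end{lemma}
\begin{proof}
A tripod with at most two distinct candidates is specified, up to a constant number of choices, by a face, two candidates and two gates. There are $O(n^5)$ of these. With three distinct candidates, Lemma~\ref{lem:three} leaves at most two faces, so the candidates and gates give $O(n^6)$ choices. A piece other than $\pi_0$ is specified by an edge, two candidates and two gates.

All coherently labelled faces are found in $O(n^4)$ time. For each choice of gates, expanding the rays, finding the interiors by search in the dual, and checking the proposal take $O(n)$ time.
\end{proof}

\subsection{Completeness and Time Complexity}

\begin{lemma}\label{lem:planarcomplete}
If $F$ is an inclusion-minimal first-round witness and $K=\{u\}\cup F$, then $\pi_0$ is $K$-derivable.
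\end{lemma}
\begin{proof}
Let $T$ be the tree of Lemma~\ref{lem:tree}. At every face, the root paths of the corners form a tripod whose labels are given by $\varphi_K$. The edges of $G^+$ outside $T$ are dual to a spanning tree $T^*$ of the dual graph. Root $T^*$ at $f_0$.

For a face $f\ne f_0$, order its corners so that $xy$ separates $f$ from its parent, and put $C_f=C(xy)$. By duality of cycles and cuts, the faces inside the cycle closed by $xy$ are exactly $f$ and its descendants. Thus $C_f$ consists of the vertices all of whose incident faces lie in this subtree of $T^*$. Put $C_{f_0}=V\setminus\{u\}$.

Now fix any face $f$. The sets $C_{f'}$ of its children $f'$ are disjoint subsets of $C_f$. No edge joins two of them, because the ends of an edge share a face. Consider a vertex of $C_f$ in none of these sets. Either it is a corner of $f$, or it is incident with faces both inside and outside the subtree of some child. In the second case it lies on the cycle closed by an edge of $f$. In both cases it lies on the tripod of $f$.

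Stability holds by Lemma~\ref{lem:local}. So if $C_f\ne\varnothing$, then either the proposal of $f$ is in $\mathcal L$, or $C_{f'}=C_f$ for some child $f'$. In the latter case the two faces define the same piece. Induction from the leaves of $T^*$ shows that every nonempty $C_f$, with boundary labels from $\varphi_K$, is $K$-derivable.
\end{proof}

\begin{theorem}[Planar graphs]\label{thm:planar}
On connected planar graphs, $\Kill$ is decidable in $O(n^{10})$ time and $O(n^7)$ words of space. Verifying a zone and listing all zones each take $O(n^{11})$ time.
\end{theorem}
\begin{proof}
Correctness follows from Lemmas~\ref{lem:sound}, \ref{lem:complete} and~\ref{lem:planarcomplete}. Splits proposed at faces other than $f_0$ are triangular. By Lemmas~\ref{lem:cost} and~\ref{lem:planarcount}, they take $O(n^9)$ time per threshold.

At $f_0$, the ray from the corner $u$ must be $(u,u,u)$. So there are $O(n^4)$ tripods there, and their children have at most one, one and two guards, respectively. Enumerating all demand vectors for these splits takes $O(n^8)$ time per threshold.

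There are $n-1$ thresholds. For one threshold we store $O(n^5)$ tables with $O(n^2)$ entries each. Theorem~\ref{thm:transfer} gives the zone bounds.
\end{proof}

\section{IRV on Apex-Minor-Free Graphs}\label{sec:apex}

\subsection{Tree Decompositions Covered by Root Paths}\label{sec:rpw}

A \emph{tree decomposition} assigns vertex sets, called bags, to the nodes of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. We use two standard consequences: the bags meeting a connected subgraph form a subtree, and every clique lies in a bag. The intersection of two adjacent bags is an \emph{adhesion set}. The \emph{torso} of a bag $X$ is obtained from $G[X]$ by making each of its adhesion sets a clique. For surfaces we follow~\cite{MT}.

\begin{definition}[Root-path width]\label{def:rpw}
For a connected graph $G$, let $\rpw(G)$ be the least $k$ such that, for every rooted spanning tree $T$ of $G$, some tree decomposition of $G$ has each bag contained in a union of $k$ root paths of $T$.
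\end{definition}

Every vertex lies on its own root path. Hence a graph of treewidth $w$ has $\rpw(G)\le w+1$.

\begin{lemma}[cf.~\cite{Eppstein,DMW}]\label{lem:surface}
A connected graph of Euler genus at most $g$ has root-path width at most $2g+3$.
\end{lemma}
\begin{proof}
Fix a rooted spanning tree $T$ and a cellular embedding of Euler genus at most $g$. Add edges, allowing loops and parallel edges, until every face has at most three corners. The complement of $T$ in the surface is connected, so the duals of the edges outside $T$ contain a spanning tree $T^*$ of the dual. By Euler's formula, at most $g$ edges are neither in $T$ nor dual to an edge of $T^*$. Call them \emph{extra}.

To each face, viewed as a node of $T^*$, assign the union of the root paths of its corners and of the ends of all extra edges. Every edge lies in one of these bags, and the root lies in all of them.

Let $v$ be another vertex, and let $T(v)$ be the subtree of its descendants, including $v$. If $T(v)$ contains an end of an extra edge, then $v$ is in every bag. Otherwise $v$ is in the bags of exactly those faces that have a corner in $T(v)$. The boundary of a thin disk around $T(v)$ passes through exactly these faces. It crosses the parent edge of $v$ once, and every other edge it crosses is dual to an edge of $T^*$. Cutting it at the parent edge gives a walk in $T^*$ through exactly these faces. They therefore form a subtree.
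\end{proof}

\begin{definition}\label{def:almost}
A graph $G'$ is \emph{strongly $h$-almost-embeddable} if there is a set $Z$ of at most $h$ vertices with $G'-Z=G_0\cup G_1\cup\cdots\cup G_m$, where $m\le h$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $G_0$ is a possibly empty graph embedded in a surface of Euler genus at most $h$;
\item the \emph{vortices} $G_1,\ldots,G_m$ are pairwise disjoint, and there are disjoint closed disks $\Delta_j$ such that $\Delta_j$ meets the drawing exactly in the \emph{boundary vertices} $V(G_0)\cap V(G_j)$, which lie on the boundary of $\Delta_j$;
\item each vortex $G_j$ has a path decomposition with one bag $B_v$ for each of its boundary vertices $v$, in their order around $\Delta_j$, where $v\in B_v$ and $|B_v|\le h$;
\item every neighbour of a vertex of $Z$ lies in $Z$ or in a vortex.
\end{enumerate}
\end{definition}

\begin{external}[{Dvo\v r\'ak and Thomas~\cite[Theorem~12]{DT}; see also~\cite{DMW}}]\label{ext:structure}
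For every apex graph $H$ there is an integer $h$ such that every $H$-minor-free graph has a tree decomposition whose torsos are strongly $h$-almost-embeddable.
\end{external}

Condition (iv) is the part that requires $H$ to be an apex graph.

\begin{lemma}\label{lem:almost}
A connected strongly $h$-almost-embeddable graph $G'$ has $\rpw(G')\le(6h+7)(h+1)+h$.
\end{lemma}
\begin{proof}
Let $T$ be a spanning tree of $G'$ with root $r$. Call a vertex of $G_0$ \emph{ordinary} if it is not a boundary vertex. By (ii) and (iv), every edge of $G'$ at an ordinary vertex belongs to $G_0$.

Form a graph $\widehat G$ from $G_0$ as follows. Inside each $\Delta_j$, add the missing edges of the path through the boundary vertices in their order, and add a \emph{centre} adjacent to all of them. Then add a vertex $\rho$ adjacent to all centres, and also to $r$ if $r$ is ordinary. Each edge at $\rho$ needs at most one handle, so $\widehat G$ has Euler genus at most $h+2(h+1)=3h+2$.

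Define a spanning tree $\widehat T$ of $\widehat G$ rooted at $\rho$. Each neighbour of $\rho$ has parent $\rho$. Each boundary vertex has its centre as parent. Each ordinary vertex other than $r$ keeps its parent from $T$. Following parents always leads to $\rho$, so this is a tree. Apart from $\rho$ and a centre, a root path of $\widehat T$ lies within a root path of $T$, and it contains at most one boundary vertex.

By Lemma~\ref{lem:surface}, $\widehat G$ has a tree decomposition in which every bag is covered by $6h+7$ root paths of $\widehat T$. Modify each bag: delete $\rho$ and the centres, replace each boundary vertex $v$ by $B_v$, and add $Z$. The new bag is covered by $6h+7$ root paths of $T$ and at most $(6h+7)h+h$ further vertices.

The new bags cover all vertices and edges of $G'$. The subtree condition is unchanged for ordinary vertices and is trivial for $Z$. A vortex vertex $x$ lies in a new bag exactly when the old bag meets $\{v:x\in B_v\}$. By (iii), this set is a nonempty subpath of the added boundary path. It is connected in $\widehat G$, so the bags meeting it form a subtree.
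\end{proof}

\begin{lemma}\label{lem:apexrpw}
For every apex graph $H$ there is a constant $k_H$ such that every connected $H$-minor-free graph $G$ has $\rpw(G)\le k_H$.
\end{lemma}
\begin{proof}
Let $T$ be a spanning tree of $G$ with root $r$, and take the decomposition of External result~\ref{ext:structure}. Fix a nonempty bag $X$. The neighbourhood of each component of $G-X$ lies in an adhesion set, so it is a clique in the torso.

Give each $v\in X$ its nearest proper $T$-ancestor in $X$ as parent, if it has one. These two vertices are adjacent in the torso, since the $T$-path between them is an edge or has its interior in one component of $G-X$. If $r\in X$, only $r$ is left without a parent. Otherwise all parentless vertices have a neighbour in the component of $G-X$ containing $r$, so they form a clique in the torso. In either case, choose one parentless vertex $r_X$ and make it the parent of the others.

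This gives a spanning tree of the torso. Each of its root paths lies in the union of $\{r_X\}$ and one root path of $T$. By Lemma~\ref{lem:almost}, the torso has a tree decomposition whose bags are covered by
\[
k_H:=(6h+7)(h+1)+h+1
\]
root paths of $T$. Each adhesion set is a clique in both of its torsos, so it lies in a bag of each of their decompositions. Joining these two bags, for every adhesion set, gives the required tree decomposition of $G$.
\end{proof}

\subsection{The Algorithm for Bounded Root-Path Width}

A \emph{$k$-frame} is a $k$-tuple of rays, with repetition allowed, whose labels agree on common vertices. We identify it with the labelled union $X$ of its rays. There are at most $n^{3k}$ frames, and each contains $u$ with label $u$.

\begin{algobox}{II. RootPathCandidateLoss}
\textbf{Input:} $G$, $u$, $A$ and an integer $k\ge\rpw(G)$.\par
\textbf{Output:} Whether $\Kill(G,u,A)=\yes$.
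\begin{enumerate}[leftmargin=5mm,nosep]
\item Generate $\pi_0$. For each $k$-frame $X$ and each component $C$ of $G-X$, generate the piece on $C$ with boundary labels taken from $X$.
\item For each generated piece $(C,\beta)$ and each $k$-frame $X'$ with $N(C)\subseteq X'$ and $X'\cap C\ne\varnothing$, put $Y=X'\cap C$. Let $C_1,\ldots,C_r$ be the components of $G[C\setminus Y]$, and take $\psi$ from $X'$. Add the result to $\mathcal L$ if it is a split of $(C,\beta)$.
\item Run Algorithm~I on $\mathcal L$.
\end{enumerate}
\end{algobox}

In Step~2 we have $N(C_j)\subseteq X'$, so each $C_j$ is a component of $G-X'$. All children are therefore generated in Step~1. The algorithm never constructs an embedding or a tree decomposition.

\begin{theorem}[Bounded root-path width]\label{thm:rpw}
For fixed $k$, Algorithm~II decides $\Kill$ in $O(n^{8k+3})$ time on connected graphs with $\rpw(G)\le k$. Verifying a zone and listing all zones each take $O(n^{8k+4})$ time. One may take $k=w+1$ for treewidth $w$, and $k=2g+3$ for Euler genus $g$.
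\end{theorem}
\begin{proof}
Soundness is Lemma~\ref{lem:sound}.

\emph{Completeness.} Let $F$ be an inclusion-minimal first-round witness, put $K=\{u\}\cup F$, and let $T$ be the tree of Lemma~\ref{lem:tree}. Take a tree decomposition with each bag covered by $k$ root paths of $T$. To each bag add $u$ and all $T$-ancestors of its members. A vertex $v\ne u$ lies in an enlarged bag exactly when the old bag meets the connected subtree $T(v)$. The result is thus still a tree decomposition. Every bag is now a union of at most $k$ root paths. By Lemma~\ref{lem:tree}, it is a $k$-frame when labelled by $\varphi_K$.

Let $X$ be a bag and $C$ a component of $G-X$. We show by induction on $|C|$ that the corresponding piece is $K$-derivable. The bags meeting $C$ form a subtree that does not contain $X$. Let $X'$ be the bag of this subtree nearest to $X$. Each vertex of $N(C)$ lies in $X$ and in some bag meeting $C$, so it lies in $X'$. Step~2 therefore considers this piece with $X'$. All labels agree with $K$, so the result is a split by Lemma~\ref{lem:local}. Its children are smaller components of $G-X'$, and induction applies.

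Any bag other than $\{u\}$ similarly splits $\pi_0$ into $K$-derivable children. The algorithm accepts by Lemma~\ref{lem:complete}.

\emph{Time.} There are at most $n^{3k+1}$ pieces and $n^{6k+1}$ splits. Each ray has at most one label other than $u$, so $|Q|\le k$ in every split. To evaluate a split, add its children one at a time. Keep the least partial value of \eqref{eq:rec} for each vector of partial totals, with coordinates capped at $n$. Each child costs $O(n^{2k})$ time, and so does the final application of \eqref{eq:con}. With at most $n$ children and $n$ thresholds, the total is $O(n^{6k+1}\cdot n^{2k+1}\cdot n)$.

The remaining assertions follow from Theorem~\ref{thm:transfer}, Lemma~\ref{lem:surface} and the remark after Definition~\ref{def:rpw}.
\end{proof}

\subsection{The Full Minor-Closed Classification}

\begin{external}[{\cite[Theorem~5]{Source}}]\label{ext:hard}
On connected apex graphs, $\Kill$ is $\NP$-hard, zone verification is $\coNP$-hard, and the minimum zone is not computable in polynomial time unless $\Pclass=\NP$.
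\end{external}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\mathcal C$ be a minor-closed class, and restrict the input to connected graphs in $\mathcal C$.
\begin{enumerate}[label=(\roman*),nosep]
\item If some apex graph is not in $\mathcal C$, then candidate loss, zone verification, minimum-zone computation and the listing of all zones take polynomial time.
\item Otherwise candidate loss is $\NP$-complete, zone verification is $\coNP$-complete, and the minimum zone is not computable in polynomial time unless $\Pclass=\NP$.
\end{enumerate}
\end{theorem}
\begin{proof}
If an apex graph $H$ is not in $\mathcal C$, then every graph in $\mathcal C$ is $H$-minor-free. Lemma~\ref{lem:apexrpw} and Theorem~\ref{thm:rpw} give (i). Otherwise External result~\ref{ext:hard} gives the lower bounds in (ii). For membership, a candidate set certifies that the target can lose, or that a proposed set is not a zone.
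\end{proof}

\section{IRV on Graphs of Large Genus}\label{sec:lower}

We now show that, under ETH, no single exponent serves all the classes in Theorem~\ref{thm:dichotomy}(i).

\subsection{The Source Problem}

A \emph{binary constraint satisfaction problem} (2-CSP) has a variable at each vertex of a graph and a set of allowed value pairs at each edge. It asks for an assignment that gives every edge an allowed pair.

\begin{external}[{Marx~\cite{Marx}, in the form of~\cite[Theorem~1.5]{KMPS}}]\label{ext:csp}
Assume ETH. There are $\alpha>0$ and $k_0$ such that, for every fixed even $k\ge k_0$, no algorithm decides 2-CSP on simple cubic bipartite graphs with $k$ vertices and alphabet size $\ell$ in $O(\ell^{\alpha k/\log k})$ time.
\end{external}

We pass through a flow problem with prescribed arc values, in the spirit of~\cite{BCW}. An instance of \emph{list circulation} is a loopless directed multigraph with node set $I$, arc set $J$, and nonempty lists $\Lambda_e\subseteq\{0,\ldots,M\}$. It asks for values $x_e\in\Lambda_e$ such that inflow equals outflow at every node.

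\begin{lemma}\label{lem:circulation}
A 2-CSP instance as in External result~\ref{ext:csp} reduces to list circulation with $|I|=3k$, $|J|=9k/2$ and $M=\ell^2-1$.
\end{lemma}
\begin{proof}
Use the alphabet $\{0,\ldots,\ell-1\}$, and call the two sides of the bipartition left and right. We may assume that every constraint allows some pair. For each constraint $c$, create an arc $c^-\to c^+$. Its list consists of the numbers $a+\ell b$ for the allowed pairs with left value $a$ and right value $b$.

For a variable with constraints $c_1,c_2,c_3$, add the arcs $c_1^+\to c_2^-$, $c_2^+\to c_3^-$ and $c_3^+\to c_1^-$. Their list is $\{0,\ldots,\ell-1\}$ for a left variable and $\{0,\ell,\ldots,(\ell-1)\ell\}$ for a right variable.

Base-$\ell$ representations are unique. So if $c^-\to c^+$ carries $a+\ell b$, conservation at its ends says exactly that both adjacent left arcs carry $a$ and both adjacent right arcs carry $\ell b$. Circulations thus correspond to satisfying assignments.
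\end{proof}

\subsection{Construction of the Voting Graph}

Given a list circulation instance, first build the following \emph{skeleton}. All paths have new internal vertices. Put $L=2M+2$.
\begin{enumerate}[label=(\arabic*),nosep]
\item Create the target $u$, with $\id(u)=0$, and a vertex $p_i$ for each $i\in I$.
\item For each arc $e$ from $i$ to $j$, create an \emph{arc path} $p_i=z^e_0,z^e_1,\ldots,z^e_L=p_j$.
\item Call the members of $I\cup J$ \emph{slots}. The only \emph{option} of a node $i$ is $p_i$. The options of an arc $e$ are the vertices $z^e_{2(M-x)+1}$ for $x\in\Lambda_e$.
\item Give each slot two \emph{hubs}. Join each hub to every option of its slot by a path of length $L$, called a \emph{spoke}, and to $u$ by a path of length $L+1$.
\end{enumerate}
Let $n_0$ be the number of skeleton vertices, and set
\[
U=2n_0+1,\qquad R=n_0+U(2M+1)|J|,\qquad W=2R+1,\qquad B=2W-n_0-1.
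\]
Attach $U$ leaves to each internal vertex of each arc path. Attach a \emph{bundle} of $W$ leaves to each hub, with one exception per node: one hub of node $i$ receives only $W-UM\deg^+(i)>0$ leaves, where $\deg^+$ denotes outdegree. Finally attach $B$ \emph{baseline} leaves to $u$. The remaining identifiers are arbitrary.

Call the resulting graph $G$. Exactly $R$ voters lie outside the bundles and the baseline. Since $R\ge n_0$, we have
\begin{equation}\label{eq:scale}
W+R\le B.
\end{equation}
Because $\id(u)=0$, the target wins every distance tie, and a nonempty set is a first-round witness exactly when each of its members has a strictly larger score than $u$.

\subsection{Witnesses and Circulations}

\begin{lemma}\label{lem:options}
For $A=V\setminus\{u\}$, every first-round witness consists of exactly one option from each slot.
\end{lemma}
\begin{proof}
Each hub is at distance $L+1$ from $u$. So an opponent can receive a vote from a bundle only if it is within distance $L$ of that hub. A path between distinct hubs has length at least $2L$, with equality only if it consists of two spokes meeting at an option. Hence a vertex within distance $L$ of two hubs is an option, and these hubs belong to its slot. In particular, no opponent has more than $2W+R$ votes from outside the baseline.

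Consider a witness. It contains no baseline leaf, since such a leaf would receive only its own vote. Thus $u$ receives all $B$ baseline votes. By \eqref{eq:scale}, every opponent needs votes from two bundles, so every opponent is an option.

Two options of the same slot are equidistant from its hubs. If both stood, the one with the larger identifier would receive no bundle vote. If no option of some slot stood, both of its bundles would support $u$. Then $u$ would have at least $B+W\ge2W+R$ votes, which no opponent exceeds.
\end{proof}

\begin{lemma}\label{lem:equivalence}
$\Kill(G,u,V\setminus\{u\})=\yes$ if and only if the list circulation instance has a solution.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:options}, it suffices to consider sets $K$ consisting of $u$ and one option per slot. Let $x_e\in\Lambda_e$ be the value chosen for arc $e$, and let $\delta_i$ be inflow minus outflow at node $i$. Each bundle supports the chosen option of its slot.

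Let $e$ run from $i$ to $j$. An internal vertex of its path is at distance less than $L$ from the chosen option. A shortest path to its favourite therefore cannot traverse a spoke. Nor can it continue past the candidates $p_i$ and $p_j$. It thus stays on the arc path. The chosen option is at the odd position $2(M-x_e)+1$, so exactly $M-x_e$ internal vertices support $p_i$, exactly $x_e$ support $p_j$, and the rest support the option. The leaves at these vertices vote with them.

The number of leaves supporting $p_i$ is consequently
\[
2W-UM\deg^+(i)+U\sum_{e\text{ into }i}x_e+U\sum_{e\text{ out of }i}(M-x_e)=2W+U\delta_i.
\]
Allowing for the $n_0$ skeleton voters, we obtain
\[
B\le\score_K(u)\le2W-1,\qquad 2W+U\delta_i\le\score_K(p_i)\le2W+U\delta_i+n_0.
\]
Each chosen arc option has at least $2W$ votes.

If every $\delta_i$ is zero, all opponents have more votes than $u$. Otherwise some $\delta_i\le-1$, because $\sum_i\delta_i=0$. Then $\score_K(p_i)\le2W-U+n_0=B$, and $u$ is not deleted first.
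\end{proof}

\subsection{The Lower Bound}

\begin{theorem}[Dependence on genus and treewidth]\label{thm:eth}
Assume ETH. There are $\alpha'>0$ and $g_0$ such that, for every fixed $g\ge g_0$, none of candidate loss, singleton-zone verification and minimum-zone computation can be solved in $O(n^{\alpha'g/\log g})$ time on connected graphs whose Euler genus and treewidth are both at most $g$.
\end{theorem}
\begin{proof}
Let $k$ be the largest even integer with $48k\le g$. Apply Lemma~\ref{lem:circulation} and the construction above to a 2-CSP instance with $k$ variables. For fixed $k$ we have $n_0=O(M^2)$. So $G$ has $O(M^3)=O(\ell^6)$ vertices and edges, and it can be built in that time.

Delete the first and last edge of each arc path, and the edge at $u$ of each path to a hub. This removes $2|J|+2(|I|+|J|)=24k$ edges. Each remaining component is a tree, or consists of a path and two hubs joined to it by spokes, with pendant trees. The latter is planar, with one hub drawn on each side of the path. Restoring each edge with a handle shows that $G$ has Euler genus at most $48k\le g$.

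Deleting $u$, the vertices $p_i$ and the hubs removes $18k+1$ vertices and leaves a forest. So the treewidth is at most $18k+2\le g$.

By Lemma~\ref{lem:equivalence} and External result~\ref{ext:basic}, the following are equivalent: the 2-CSP instance is unsatisfiable; $\Kill(G,u,V\setminus\{u\})=\no$; the set $\{u\}$ is a zone; and $\{u\}$ is the minimum zone. Any of the stated algorithms would therefore decide the instance in $O(\ell^6+\ell^{6\alpha'g/\log g})$ time. For small $\alpha'$ and large $g_0$, this contradicts External result~\ref{ext:csp}.
\end{proof}

\section{Overview and Open Problems}

Unless $\Pclass=\NP$, the three exclusion-zone problems are tractable on a minor-closed class exactly when the class omits an apex graph. Planar graphs are one such class, and on them candidate loss takes $O(n^{10})$ time and all zones can be listed in $O(n^{11})$ time.

We do not claim that the planar and outerplanar exponents are optimal. Can the gates or the loop over thresholds be avoided? Can the logarithmic gap between Theorems~\ref{thm:rpw} and~\ref{thm:eth} be closed? Finally, our labellings give each voter a single candidate, so the corresponding classification for the split-vote model of~\cite{Zones} remains open.

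\section{Notation and Theorem Index}

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Item & Meaning & Location\\
\midrule
$\varphi_K$; $\cell_K(c)$ & Vote assignment; cell of $c$ & Section~\ref{sec:model}\\
$m_t(q)$; $\gamma_q$ & Quota at threshold $t$; gate of $q$ & Lemmas~\ref{lem:quota}, \ref{lem:gates}\\
$\pi$; $\Gamma(\pi)$; $\Phi_\pi$ & Piece; its guards; its table & Section~\ref{sec:dp}\\
$\rpw(G)$ & Root-path width & Definition~\ref{def:rpw}\\
Upper bounds & Outerplanar; planar; bounded $\rpw$ & Theorems~\ref{thm:outer}--\ref{thm:rpw}\\
Classification & All minor-closed classes & Theorem~\ref{thm:dichotomy}\\
Lower bound & Dependence on genus and treewidth & Theorem~\ref{thm:eth}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
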